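\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\cd}{\textbf{cd}}
\newcommand{\sus}{\tilde{\Sigma}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\wt}{wt}

\title{Poset skeleta and the non-negativity of the $\mathbf{cd}$-index}
\author{Claude}
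\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caster, Guyer and Samper proved recursive formulas for the \cd-index of $S$-partitionable and $SE$-partitionable posets, and deduced that it is non-negative. We give one short proof of both theorems. It counts only the chains that avoid the coatoms, and obtains the others from the symmetry of the flag $h$-vector. The count is an elementary version, valid for semi-Eulerian posets, of a computation made by Karu for shellable fans.
\end{abstract}

\maketitle

\section{Introduction}

The flag $f$-vector of a graded poset counts its chains according to the ranks they visit. For Eulerian posets, such as the face posets of polytopes and of regular CW spheres, these numbers satisfy many linear relations, all of which were found by Bayer and Billera~\cite{BB}. The \cd-index of Fine, Bayer and Klapper~\cite{BK} stores the same information without redundancy. Juhnke-Kubitzke, Samper and Venturello~\cite{JSV}, following Swartz~\cite{Sw}, extended it to semi-Eulerian posets, and so to regular CW decompositions of closed manifolds.

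The \cd-index can have negative coefficients. Stanley~\cite{St} showed that this does not happen for $S$-shellable spheres, and Karu~\cite{Ka} showed that it does not happen for Gorenstein* posets. For polytopes, Lee~\cite{Lee} explained the non-negativity by a partition of the chains. Recently Caster, Guyer and Samper~\cite{CGS} replaced the linear order in an $S$-shelling by a partition of the poset, which allows many examples that are not spheres. Their first main result is the following; the recursion is written out in Theorem~\ref{thm:S}.

\begin{thmA}[{\cite[Theorem 3.4]{CGS}}]
The \cd-index of an $S$-partitionable poset is a sum of non-negative contributions, one for each coatom, which are given by a recursion over $S$-partitionable posets of lower rank.
\end{thmA}

The proof in \cite{CGS} adapts Lee's construction. It groups the chains into blocks of size three or four, carries an assignment of bottom and top chains through the induction, and fills the blocks with placeholders that are later matched to chains using the generalized Dehn--Sommerville equations. Guyer and Waugh~\cite{GW} have since interpreted the recursion as a count of paths in a tree, taking the recursion itself from \cite{CGS}.

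The proof given here builds no blocks and matches no chains. Let $A$ be the $\va\vb$-index of the poset with its coatoms deleted, and let $*$ exchange the letters $\va$ and $\vb$. Since the \cd-index is fixed by $*$, it equals
\[
A\,\va+A^*\,\vb .
\]
An $S$-partition splits $A$ into summands, each of which is found by one subtraction. Substituting them in the display gives the recursion.

The semi-Eulerian \cd-index is defined by adjusting the number of coatoms, and $A$ does not involve that number. The same computation therefore proves the second main result of \cite{CGS}, stated in full as Theorem~\ref{thm:SE}.

\begin{thmB}[{\cite[Theorem 4.2]{CGS}}]
The \cd-index of an $SE$-partitionable poset is also a sum of non-negative contributions of its coatoms, given by a recursion over $S$-partitionable posets of lower rank.
\end{thmB}

The closest earlier argument is due to Karu. In Section~3 of the arXiv version of \cite{Ka}, he cuts the codimension-one skeleton of a complete fan into interiors of fans with boundary and reads the \cd-index from these parts, working with sheaves and their duality. Our Proposition~\ref{prop:count} is that computation for posets. For $S$-shellings, the formula and the induction that follows it go back to Stanley~\cite[Section 2]{St}. Sorting the chains without coatoms by their largest element is also the first step in \cite{CGS}. Our contribution is to observe that this count and the symmetry $*$ suffice for Theorems A and B, with no ordering of the coatoms, no topological hypothesis and no separate construction in the semi-Eulerian case.

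Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:S} contains the computation and the proof of Theorem~A. Section~\ref{sec:SE} deduces Theorem~B, and ends with a direct proof of the symmetry, which is the only outside fact used. Section~\ref{sec:future} poses a question.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega$ is a finite graded poset with rank function $r$, minimum $\hat0$ of rank $0$ and maximum $\hat1$ of rank $n+1$. The \emph{closure} $\overline{X}$ of $X\subseteq\Omega$ is the lower set that $X$ generates. We write $\overline{\sigma}=[\hat0,\sigma]$ and $\partial\sigma=\overline{\sigma}\setminus\{\sigma\}$. When a lower set of $\Omega\setminus\{\hat1\}$ is treated as a poset in its own right, a new maximum is adjoined. Thus $\partial\sigma$ is identified with $[\hat0,\sigma]$.

\begin{definition}
The poset $\Omega$ is \emph{Eulerian} if $\sum_{x\le z\le y}(-1)^{r(z)}=0$ for all $x<y$. It is \emph{semi-Eulerian} if this holds for all $x<y$ except possibly $(x,y)=(\hat0,\hat1)$.
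\end{definition}

\begin{definition}
Let $\Lambda$ be Eulerian of rank $n\ge2$ and let $\tau$ be a coatom of $\Lambda$. Then $\Gamma=\Lambda\setminus\{\tau,\hat1\}$ is called \emph{near-Eulerian of rank $n$}. Its \emph{boundary} is $\partial\Gamma=\partial\tau$, and its \emph{semisuspension} is $\sus\Gamma=\Lambda$. We call $\tau$ the \emph{added coatom}.
\end{definition}

Each element of rank $n-2$ in $\Lambda$ lies below exactly two coatoms. Hence $\partial\Gamma$ is the closure of those that lie below only one maximal element of $\Gamma$, and $\Gamma$ determines both $\partial\Gamma$ and $\sus\Gamma$.

A \emph{chain of $\Omega$} is a totally ordered, possibly empty, subset of $\Omega\setminus\{\hat0,\hat1\}$. Its \emph{top} is its largest element, and the top of the empty chain is $\hat0$. Let $\va,\vb$ be non-commuting variables. For a chain $G$ whose ranks are at most $m$, put
\[
\wt_m(G)=u_1u_2\cdots u_m,\qquad
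u_i=\begin{cases}\vb&\text{if $G$ has an element of rank $i$,}\\ \va-\vb&\text{otherwise.}\end{cases}
\]
The \emph{$\va\vb$-index} of $\Omega$ is $\Psi(\Omega)=\sum_G\wt_n(G)$, summed over all chains. Its coefficients form the flag $h$-vector.

\begin{definition}\label{def:Phi}
For a semi-Eulerian poset $\Omega$ with $n\ge1$, put
\[
\Phi(\Omega)=\Psi(\Omega)+\kappa\,(\va-\vb)^{n-1}\vb,\qquad \kappa=\sum_{z\in\Omega}(-1)^{r(z)} .
\]
For $n=0$, put $\Phi(\Omega)=\Psi(\Omega)=1$.
\end{definition}

The number $\kappa$ equals $\chi(\mathbb S^{n-1})-\chi(\Omega)$, so the extra term is the correction of \cite{JSV}, which adds $\kappa$ to the number of coatoms. If $\Omega$ is Eulerian, then $\kappa=0$ and $\Phi(\Omega)=\Psi(\Omega)$.

\begin{theorem}[\cite{BK} for Eulerian posets, \cite{JSV} in general]\label{thm:exist}
If $\Omega$ is semi-Eulerian, then $\Phi(\Omega)$ is a polynomial in $\vc=\va+\vb$ and $\vd=\va\vb+\vb\va$.
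\end{theorem}

Distinct words in $\vc$ and $\vd$ are linearly independent, so this expression is unique. It is the \emph{\cd-index} of $\Omega$. We write $W\ge0$ if $W$ is a combination of \cd-words with non-negative integer coefficients.

Let $W\mapsto W^*$ be the ring automorphism of $\mathbb Z\langle\va,\vb\rangle$ that exchanges $\va$ and $\vb$. It fixes $\vc$ and $\vd$, so Theorem~\ref{thm:exist} gives the classical symmetry of the flag $h$-vector (see \cite[Section 3.16]{EC1} and \cite{Sw}):
\begin{equation}\label{eq:sym}
\Phi(\Omega)^*=\Phi(\Omega)\qquad\text{for every semi-Eulerian poset }\Omega .
\end{equation}
We use Theorem~\ref{thm:exist} only through \eqref{eq:sym}. Remark~\ref{rem:direct} proves \eqref{eq:sym} from the definitions.

\section{S-partitionable Posets}\label{sec:S}

\subsection{A Motivating Example}\label{sec:cube}

Shell the boundary of the $3$-cube by taking the bottom face, then the four sides in cyclic order, then the top face. The bottom face brings in a $4$-cycle. The sides bring in paths with $3,2,2,1$ edges, each without its two endpoints, and the top face brings in no vertex or edge. This partitions the graph of the cube.

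We add up $\wt_2(G)$ over the chains $G$ of the graph, sorted by their tops. The $4$-cycle, together with the empty chain, gives $\vc^2+2\vd$. A path with $k$ edges and no endpoints gives
\begin{equation}\label{eq:path}
(k-1)\,\vb(\va-\vb)+k\,(\va-\vb)\vb+2k\,\vb\vb=(k-1)\,\vd+\vc\vb .
\end{equation}
The total is $A=\vc^2+6\vd+4\vc\vb$, and
\[
A\va+A^*\vb=(\vc^2+6\vd)(\va+\vb)+4\vc(\vb\va+\va\vb)=\vc^3+6\vd\vc+4\vc\vd
\]
is the \cd-index of the cube. The general proof repeats this calculation.

\subsection{The Definition}

The paths above are examples of the following notion.

\begin{definition}
Let $\Omega$ have rank $n+1$. A set $P\subseteq\Omega\setminus\{\hat1\}$ is a \emph{piece} if its closure $\Gamma$ is near-Eulerian of rank $n$ and $P=\Gamma\setminus\partial\Gamma$.
\end{definition}

\begin{definition}[{\cite[Definition 3.1]{CGS}}]\label{def:S}
The poset of rank $1$ is \emph{$S$-partitionable}. An Eulerian poset $\Omega$ of rank $n+1\ge2$ is \emph{$S$-partitionable} if it has an \emph{$S$-partition}. This is a partition of $\Omega\setminus\{\hat1\}$ into classes $P_\sigma\subseteq\overline{\sigma}$, indexed by the coatoms, such that:
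\begin{enumerate}[(a)]
\item exactly one coatom $\sigma_1$, called \emph{initial}, has $P_{\sigma_1}=\overline{\sigma_1}$, and $\partial\sigma_1$ is $S$-partitionable;
\item exactly one coatom $\sigma_t$, called \emph{terminal}, has $P_{\sigma_t}=\{\sigma_t\}$;
\item for each remaining coatom $\sigma$, called \emph{ordinary}, the set $P_\sigma\setminus\{\sigma\}$ is a piece with closure $\Gamma_\sigma$, and $\sus\Gamma_\sigma$ has an $S$-partition whose initial coatom is the added one.
\end{enumerate}
\end{definition}

The only coatom in $P_\sigma$ is $\sigma$. So the elements of rank less than $n$ are partitioned into $\partial\sigma_1$ and the pieces in (c).

\subsection{S-partitions and the \cd-index}

We state the next two results for semi-Eulerian posets, so that they also serve in Section~\ref{sec:SE}.

\begin{lemma}\label{lem:skeleton}
Let $\Omega$ be semi-Eulerian of rank $n+1\ge2$. Let $A=\sum_G\wt_{n-1}(G)$, summed over the chains that contain no coatom. Then $\Phi(\Omega)=A\va+A^*\vb$.
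\end{lemma}

\begin{proof}
The chains without a coatom contribute $A(\va-\vb)$ to $\Phi(\Omega)$. All other terms, including the one with $\kappa$, end in $\vb$. Hence $\Phi(\Omega)=A\va+B\vb$ for some $B$. By \eqref{eq:sym} this equals $A^*\vb+B^*\va$, so $B=A^*$.
\end{proof}

For a near-Eulerian poset $\Gamma$, put
\[
L(\Gamma)=\Phi(\sus\Gamma)-\Phi(\partial\Gamma)\,\vc .
\]
This polynomial is known as the local \cd-index of $\Gamma$; see \cite{Ka,EK,DKT}. We need only its definition.

\begin{proposition}\label{prop:count}
Let $\Omega$ be semi-Eulerian of rank $n+1\ge2$, and let $\sigma_1$ be a coatom. Suppose that the elements of rank less than $n$ are partitioned into $\partial\sigma_1$ and pieces $P_1,\dots,P_m$ with closures $\Gamma_1,\dots,\Gamma_m$. Then
\[
\Phi(\Omega)=\Phi(\partial\sigma_1)\,\vc+\sum_{i=1}^m\bigl(L(\Gamma_i)\,\vc+\Phi(\partial\Gamma_i)\,\vd\bigr).
\]
\end{proposition}

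\begin{proof}
We compute the polynomial $A$ of Lemma~\ref{lem:skeleton} by sorting chains by their tops. The posets $\partial\sigma_1$, $\sus\Gamma_i$ and $\partial\Gamma_i$ are Eulerian, so $\Phi=\Psi$ for each of them. The chains with top in $\partial\sigma_1$ contribute $\Phi(\partial\sigma_1)$.

Let $\tau$ be the added coatom of $\sus\Gamma_i$. Since $\Gamma_i$ is a lower set of both $\Omega$ and $\sus\Gamma_i$, the chains of $\Omega$ with top in $P_i$ are exactly the chains of $\sus\Gamma_i$ with top outside $\overline{\tau}$, and their weights agree. The chains of $\sus\Gamma_i$ with top in $\overline{\tau}$ are $G$ and $G\cup\{\tau\}$, where $G$ is a chain of $\partial\Gamma_i$. These have total weight $\Phi(\partial\Gamma_i)\bigl((\va-\vb)+\vb\bigr)=\Phi(\partial\Gamma_i)\va$. So $P_i$ contributes
\[
\Phi(\sus\Gamma_i)-\Phi(\partial\Gamma_i)\,\va=L(\Gamma_i)+\Phi(\partial\Gamma_i)\,\vb .
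\]
Therefore $A=U+V\vb$, where $U=\Phi(\partial\sigma_1)+\sum_iL(\Gamma_i)$ and $V=\sum_i\Phi(\partial\Gamma_i)$. By \eqref{eq:sym}, both $U$ and $V$ are fixed by $*$. Lemma~\ref{lem:skeleton} now gives
\[
\Phi(\Omega)=(U+V\vb)\,\va+(U+V\va)\,\vb=U\vc+V\vd.\qedhere
\]
\end{proof}

Fix an $S$-partition of $\Omega$, together with the $S$-partitions of lower rank that Definition~\ref{def:S} provides. As in \cite{CGS}, the \emph{contributions} of the coatoms are defined recursively by $\C_\Omega(\sigma_1)=\Phi(\partial\sigma_1)\vc$, by $\C_\Omega(\sigma_t)=0$, and by
\[
\C_\Omega(\sigma)=\Phi(\partial\Gamma_\sigma)\,\vd+\sum_{\omega\text{ ordinary in }\sus\Gamma_\sigma}\C_{\sus\Gamma_\sigma}(\omega)\,\vc
\qquad\text{for ordinary }\sigma .
\]

\begin{theorem}\label{thm:S}
Let $\Omega$ be $S$-partitionable of rank $n+1\ge2$. Then $\Phi(\Omega)=\sum_\sigma\C_\Omega(\sigma)$, and $\C_\Omega(\sigma)\ge0$ for every coatom $\sigma$. In particular $\Phi(\Omega)\ge0$.
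\end{theorem}

\begin{proof}
We use induction on $n$, recalling that $\Phi=1$ for the poset of rank $1$. Let $\sigma$ be an ordinary coatom; there is none if $n=1$. The poset $\sus\Gamma_\sigma$ has rank $n$, and its initial coatom contributes $\Phi(\partial\Gamma_\sigma)\vc$. So the induction hypothesis gives
\begin{equation}\label{eq:local}
L(\Gamma_\sigma)=\sum_{\omega\text{ ordinary in }\sus\Gamma_\sigma}\C_{\sus\Gamma_\sigma}(\omega)\ \ge\ 0 .
\end{equation}
Thus $\C_\Omega(\sigma)=L(\Gamma_\sigma)\vc+\Phi(\partial\Gamma_\sigma)\vd$, and Proposition~\ref{prop:count} says that the contributions add up to $\Phi(\Omega)$.

By condition (a) for $\Omega$ and for $\sus\Gamma_\sigma$, the posets $\partial\sigma_1$ and $\partial\Gamma_\sigma$ are $S$-partitionable. They have lower rank, so their \cd-indices are non-negative. Together with \eqref{eq:local}, this shows that every contribution is non-negative.
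\end{proof}

\subsection{Consequences}

The proof gives a closed form for the contributions.

\begin{corollary}
An ordinary coatom contributes $\Phi(\sus\Gamma_\sigma)\vc-\Phi(\partial\Gamma_\sigma)(\vc^2-\vd)$. This depends only on $\Gamma_\sigma$, and not on the partitions chosen in lower rank.\qed
\end{corollary}

\begin{remark}
The blocks of \cite{CGS} also yield a partition of the chains of $\Omega$ in which each class accounts for one \cd-word. We do not construct those blocks, but the existence of such a partition follows from Theorem~\ref{thm:S}. The substitution $\va\mapsto\va+\vb$ turns $\Psi(\Omega)$ into the generating function of the chains by rank set. It turns $\vc$ and $\vd$ into $\va+2\vb$ and $\va\vb+\vb\va+2\vb\vb$, whose coefficients are non-negative. So the chains of each rank set can be distributed among the \cd-words in the required numbers.
\end{remark}

\section{Semi-Eulerian Partitionability}\label{sec:SE}

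\subsection{A Motivating Example}

Split a $3$-cycle into a closed edge $I$, a half-open edge $H$ and an open edge $O$. The nine products of these sets partition the cells of the $3\times3$ grid on the torus. Delete the nine squares. What remains of $I\times I$ is a $4$-cycle, nothing remains of $O\times O$, and the other classes leave paths without endpoints:
\begin{itemize}
\item $I\times H$ and $H\times I$ each leave a path with three edges;
\item $H\times H$ leaves a path with two edges;
\item $H\times O$ and $O\times H$ each leave one edge;
\item $I\times O$ and $O\times I$ each leave two disjoint edges.
\end{itemize}
The last two classes each hold two pieces, which makes no difference to the count. By \eqref{eq:path} we have $A=\vc^2+7\vd+9\vc\vb$, so the \cd-index is $\vc^3+7\vd\vc+9\vc\vd$.

\subsection{SE-partitionable Posets}

\begin{definition}[{\cite[Definition 4.1]{CGS}}]\label{def:SE}
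The poset of rank $1$ is \emph{$SE$-partitionable}. A semi-Eulerian poset $\Omega$ of rank $n+1\ge2$ is \emph{$SE$-partitionable} if $\Omega\setminus\{\hat1\}$ has a partition into classes $P_\sigma\subseteq\overline{\sigma}$, indexed by the coatoms, such that:
\begin{enumerate}[(a)]
\item exactly one coatom $\sigma_1$ has $P_{\sigma_1}=\overline{\sigma_1}$, and $\partial\sigma_1$ is $S$-partitionable;
\item for each $\sigma\ne\sigma_1$, the set $P_\sigma\setminus\{\sigma\}$ is a disjoint union of $k_\sigma\ge0$ pieces with closures $\Gamma_\sigma^1,\dots,\Gamma_\sigma^{k_\sigma}$, and each $\sus\Gamma_\sigma^j$ has an $S$-partition whose initial coatom is the added one.\footnote{As in \cite{CGS}, the poset $\sus\Gamma_\sigma^j$ has rank $n$. The rank of $\Gamma_\sigma^j$ is given there as $n-1$, which is its rank before a maximum is adjoined.}
\end{enumerate}
\end{definition}

\subsection{SE-partitions and the \cd-index}

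\begin{theorem}\label{thm:SE}
Let $\Omega$ be $SE$-partitionable of rank at least $2$. Then
\[
\Phi(\Omega)=\Phi(\partial\sigma_1)\,\vc+\sum_{\sigma\ne\sigma_1}\sum_{j=1}^{k_\sigma}\Bigl(\Phi(\partial\Gamma_\sigma^j)\,\vd+\sum_{\omega\text{ ordinary in }\sus\Gamma_\sigma^j}\C_{\sus\Gamma_\sigma^j}(\omega)\,\vc\Bigr),
\]
and every term on the right is non-negative. In particular $\Phi(\Omega)\ge0$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:count} to the pieces in Definition~\ref{def:SE}. Theorem~\ref{thm:S} for $\sus\Gamma_\sigma^j$ gives \eqref{eq:local} with $\Gamma_\sigma^j$ in place of $\Gamma_\sigma$, and the formula follows. The posets $\partial\sigma_1$, $\partial\Gamma_\sigma^j$ and $\sus\Gamma_\sigma^j$ are $S$-partitionable, so Theorem~\ref{thm:S} also shows that each term is non-negative.
\end{proof}

\subsection{Consequences}

The proofs above express $\Phi(\Omega)$ in $\vc$ and $\vd$ using only \eqref{eq:sym}. With the following verification of \eqref{eq:sym}, they are independent of Theorem~\ref{thm:exist}, and they show in addition that the \cd-index of an $S$- or $SE$-partitionable poset exists.

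\begin{remark}[Direct proof of \eqref{eq:sym}]\label{rem:direct}
This is the standard inversion argument in the incidence algebra; compare \cite[Sections 3.16 and 3.17]{EC1}. Let $\Omega$ be semi-Eulerian with $n\ge1$, and put $\ve=\va-\vb$, so that $\ve^*=-\ve$. We use matrices indexed by $\Omega$ with entries in $\mathbb Z\langle\va,\vb\rangle$, and apply $*$ entrywise. Let $g(x,y)=\ve^{r(y)-r(x)-1}$ for $x<y$, and let $g(x,y)=0$ otherwise. Then $\Psi(\Omega)$ is the $(\hat0,\hat1)$ entry of the finite sum
\[
M=g+g\vb g+g\vb g\vb g+\cdots=(1-g\vb)^{-1}g=g(1-\vb g)^{-1}.
\]
Since $M^*=g^*(1-\va g^*)^{-1}$, we have
\[
(1-g\vb)(M-M^*)(1-\va g^*)=g-g^*-g\ve g^*.
\]
For $x<y$, the $(x,y)$ entry on the right is $\ve^{r(y)-r(x)-1}\sum_{x\le z\le y}(-1)^{r(y)-r(z)}$. So the right side vanishes except possibly at $(\hat0,\hat1)$. Multiplying such a matrix by upper unitriangular matrices does not change it, and hence
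\[
\Psi(\Omega)-\Psi(\Omega)^*=(-1)^{n+1}\kappa\,\ve^n .
\]
If $n$ is even, then $*$ negates the left side and fixes the right side, so both vanish and $\kappa=0$. If $n$ is odd, the correction term $T=\kappa\,\ve^{n-1}\vb$ satisfies $T-T^*=-\kappa\,\ve^n$. In both cases $\Phi(\Omega)^*=\Phi(\Omega)$.
\end{remark}

\section{Future Directions}\label{sec:future}

Proposition~\ref{prop:count} does not require a piece to lie below a single coatom, and it imposes no recursive structure on the pieces. It gives $\Phi(\Omega)\ge0$ whenever $\Phi(\partial\sigma_1)$ and all of the $L(\Gamma_i)$ and $\Phi(\partial\Gamma_i)$ are non-negative. By \cite{Ka,EK}, this is the case when $\partial\sigma_1$ and all of the $\sus\Gamma_i$ are Gorenstein*.

\begin{question}
For which regular CW decompositions of closed manifolds can the codimension-one skeleton be partitioned into the boundary of one facet and pieces whose semisuspensions are Gorenstein*?
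\end{question}

\end{document}
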